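\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\newcommand{\hs}{\mathfrak{H}}
\newcommand{\ks}{\mathfrak{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof}: }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}
\title{\bf Approximate and exact consistency in history quantum mechanics:
the Dowker--Kent conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The histories approach to quantum mechanics assigns probabilities to consistent
sets of histories, but the sets which occur in physical models are usually only
approximately consistent. Dowker and Kent conjectured that such sets lie near
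exactly consistent ones, with useful bounds, even in infinite dimensions.

We decide this conjecture for two natural meanings of `near'. (i) For the
distance defined by the decoherence functional it is true for every state on an
infinite dimensional space. If the interference between disjoint events is at
most $\iota$, then an exactly consistent set for the same state lies within
$20\sqrt{\iota}$, whatever the number of times and histories. (ii) For the
operator norm it is true if, and only if, the state has finite rank. Nevertheless,
when the projections have positive probabilities and generate no non-zero compact
operator, a relative interference $\ep$ can be removed in any state by unitaries
within $7\ep^{1/3}$ of the identity. For projections in a type III factor the
unitaries can be chosen in that factor. Both exponents are optimal.
\end{abstract}

\section{Introduction}

In the histories approach of Griffiths \cite{Gri}, Omn\`es \cite{Omn} and
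Gell-Mann and Hartle \cite{GH}, the interference between two histories is
measured by a decoherence functional. A set of histories carries a probability
measure when this interference vanishes. Isham \cite{Ish} made the decoherence
functional the basis of a general theory, and Rudolph and Wright \cite{RW}
analysed the functional of standard quantum mechanics in infinite dimensions,
where they represented it by an unbounded positive quadratic form. Like much of
the literature, their paper introduces consistent sets as those with small
interference, and later defines them by an exact equation. Our subject is the
relation between these two notions. Only the exact one yields probabilities, but
the approximate one is what decoherence by an environment provides.

Dowker and Kent \cite{DK} argued, by counting parameters, that nothing is lost by
insisting on exact consistency. Their conjecture, which they stated informally,
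has three parts. First, in finite dimensions a generic set of $M$ histories whose
interference is below a threshold depending on $M$ should have an exactly
consistent set in its neighbourhood. Secondly, the threshold should be large
enough to cover the sets of physical interest. Thirdly, this should remain true
in infinite dimensional separable Hilbert spaces.

McElwaine \cite{McE} compared criteria for approximate consistency, in particular
that of Dowker and Halliwell \cite{DH}, and bounded the violation of the sum
rules which they permit. Craig \cite{Cra} observed that approximately orthogonal
history vectors lie near orthogonal ones, but left the physical form of the
conjecture open. The difficulty is that the new vectors must again come from
products of projections acting on the given state. Halliwell \cite{Hal1,Hal2}
obtained exact consistency in particular models by passing to commuting
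variables. Fr\"ohlich and Schubnel \cite{FS} obtained it by small perturbations
under approximate commutation hypotheses, and state dependent results for two
almost commuting measurements are proved in \cite{CG,dlS}. Consistency, however,
does not require the projections to commute. Recently Strasberg, Schindler, Wang
and Winter \cite{SSWW} have studied when pseudo-random history vectors admit
orthogonal records. We know of no earlier quantitative theorem which produces an
exactly consistent set of projections from approximate consistency alone.

In this work we measure the distance between two sets of histories in two ways.
The \emph{state distance} compares all coarse grained histories in the Hilbert
space of \cite{RW}. The \emph{norm distance} compares the single-time projections
in the operator norm. The initial state is never changed.

Section II contains the definitions. In Section III we show that, for a pure
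state, a set with relative interference $\ep$ is within $5\ep$ of a consistent
set with the same probabilities. We also treat states of finite rank. In Section
IV we prove the conjecture for the state distance and for arbitrary states in
infinite dimensions, with a bound independent of the state and of the numbers of
times and histories. The same proof covers finite dimensions, with an error term
for highly mixed states. Section V is concerned with the norm distance. For every
state of infinite rank the conjecture fails on an open family of sets of 96
three-time histories. It becomes true, again with a universal bound, when the
projections have positive probabilities and generate no non-zero compact
operator. In Section VI we show that the exponents in these bounds are optimal,
and that the threshold sought by Dowker and Kent has order exactly $1/M$.

\section{Approximately consistent sets of histories}

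\subsection{Standard quantum mechanics}

Let $\hs$ be a separable Hilbert space, with inner product linear in the second
variable, and let $\rho$ be a density operator on $\hs$. Write
$\phi(x)=\tr(\rho x)$ and $\|x\|_\rho=\phi(x^*x)^{1/2}$. Then
$\|xy\|_\rho\le\|x\|\,\|y\|_\rho$, and a bounded sequence which tends strongly to
zero tends to zero in $\|\cdot\|_\rho$.

A \emph{shape} is a list $A_1,\dots,A_n$ of non-empty finite sets. A \emph{set of
histories} of this shape is a family $P=(P^j_a)$ in which, for each $j$, the
$P^j_a$ $(a\in A_j)$ are mutually orthogonal projections with sum $1$. Zero
projections are allowed. Put $\Omega_j=A_1\times\dots\times A_j$,
$\Omega=\Omega_n$ and $M=|\Omega|$. For $\beta\in\Omega_j$ let
\[ C_\beta=P^j_{\beta_j}\cdots P^1_{\beta_1}, \]
and let $[\beta]\subset\Omega$ be the set of histories which begin with $\beta$.
For a family $(w_\alpha)_{\alpha\in\Omega}$ and an event $E\subset\Omega$ we write
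$w_E=\sum_{\alpha\in E}w_\alpha$. Thus $C_{[\beta]}=C_\beta$ and $C_\Omega=1$.

The \emph{decoherence matrix} of $P$ and its probabilities are
\[ D_{\alpha\alpha'}=\phi(C_\alpha^*C_{\alpha'}),\qquad p_\alpha=D_{\alpha\alpha}. \]
The set $P$ is \emph{consistent} if $D$ is diagonal, which is the condition used
in \cite{DK}. It is \emph{weakly consistent} if the entrywise real part $\re D$
is diagonal, which is the condition used in \cite{McE,RW}.

For a matrix $G$ indexed by $\Omega$ put
$G(E,F)=\sum_{\alpha\in E,\,\alpha'\in F}G_{\alpha\alpha'}$. The diagonal matrix
with entries $q_\alpha$ is denoted by $\Delta_q$.

\medskip\noindent\textbf{Definition} \emph{A Hermitian matrix $G$ is
\textbf{causal} if $G([\beta],[\gamma])=0$ whenever $\beta,\gamma\in\Omega_j$ and
$\beta_j\ne\gamma_j$.}\medskip

The causal matrices form a real vector space which is closed under $\re$ and
contains all decoherence matrices and all real diagonal matrices. For causal $G$
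we have $G([\beta],[\beta])=\sum_aG([\beta a],[\beta a])$, and so
$G(\Omega,\Omega)=\tr G$. In particular $\sum p_\alpha=1$.

\subsection{Defects and distances}

\noindent\textbf{Definition} \emph{The \textbf{absolute defect} of $P$ is
\[ \iota(P)=\max\{|D(E,F)|:E\cap F=\emptyset\}, \]
and $\iota_w(P)$ is defined in the same way from $\re D$. The \textbf{relative
defect} $\ep(P)$ is the least $\ep\ge0$ such that
$(1-\ep)\Delta_p\le D\le(1+\ep)\Delta_p$.}\medskip

The number $2\iota_w(P)$ is the largest violation of the sum rule for two
disjoint events. The Dowker--Halliwell criterion with parameter $\nu$ requires
$|D_{\alpha\alpha'}|\le\nu\sqrt{p_\alpha p_{\alpha'}}$ for $\alpha\ne\alpha'$. By
the Cauchy--Schwarz inequality,
\begin{equation}\label{defects}
2\iota(P)\le\ep(P)\le(M-1)\nu .
\end{equation}

\noindent\textbf{Definition} \emph{The \textbf{state distance} and the
\textbf{norm distance} between two sets of the same shape are}
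\[ \dist_\rho(P,P')=\max_{E\subset\Omega}\|C_E-C'_E\|_\rho,\qquad
\dist_\infty(P,P')=\max_{j,\ I\subset A_j}
\Big\|\sum_{a\in I}(P^j_a-P'^j_a)\Big\| . \]

In Isham's formalism $E$ is represented by the projection
$h_E=\sum_{\alpha\in E}P^1_{\alpha_1}\otimes\dots\otimes P^n_{\alpha_n}$. If
$R_\rho$ is the map which represents the standard decoherence functional in
\cite[Theorem V.2]{RW}, then $\|C_E-C'_E\|_\rho=\|R_\rho(h_E)-R_\rho(h'_E)\|$.

If $P'$ is weakly consistent, then $\|C'_E\|_\rho\le1$ for all $E$. Hence, for
consistent $P'$,
\begin{equation}\label{necessary}
\iota(P)\le2t+t^2,\qquad t=\dist_\rho(P,P'),
\end{equation}
and the same bound holds for $\iota_w(P)$ when $P'$ is weakly consistent.

For a unitary $U$ and a projection $Q$ we have $\|U^*QU-Q\|\le\|U-1\|$, because
$[U,Q]=[U-1,Q-\frac12]$. So bounds on conjugating unitaries are also bounds on
$\dist_\infty$.

\subsection{Prescribing the branches}

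In each of our constructions we first choose the branches and then find
projections which produce them. The first lemma is the observation behind the
realization of moment matrices by sequential measurements; compare \cite{BMKG}.

\begin{lem}\label{branch}
Let $w_\alpha:\ks\to\hs$ $(\alpha\in\Omega)$ be operators on a Hilbert space
$\ks$. If $P^j_{\beta_j}w_{[\beta]}=w_{[\beta]}$ for all $j$ and all
$\beta\in\Omega_j$, then $C_Ew_\Omega=w_E$ for all $E$.
\end{lem}
\pf For $\beta\in\Omega_{j-1}$ we have $w_{[\beta]}=\sum_bw_{[\beta b]}$, so
$P^j_aw_{[\beta]}=w_{[\beta a]}$. Now use induction on $j$. \eop

\begin{lem}\label{align}
Let $(Q_a)$ and $(f_a)$ be finite families of mutually orthogonal projections,
with sums $1$ and $f$. Suppose that $\tau=\|\sum_a(1-Q_a)f_a\|\le\frac12$. Then
the $C^*$-algebra which they generate contains a unitary $U$ such that
\[ U^*Q_aU\ge f_a,\qquad\|U-1\|\le4\tau . \]
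For fixed $(Q_a)$, the unitary $U$ depends norm continuously on $(f_a)$, and
$U\to1$ strongly along any sequence of such families for which $f\to0$ strongly.
\end{lem}
\pf Put $Y=\sum Q_af_a$. Then $\|Y-f\|=\tau$ and
$Y^*Y=\sum f_aQ_af_a\ge(1-\tau^2)f$. The range projection of $Y$ is
$g=Y(Y^*Y)^{-1}Y^*$, the inverse being taken on $f\hs$, and
$\|(1-f)g\|^2\le\tau^2/(1-\tau^2)$. Let
\[ Z=Y+(1-g)(1-f). \]
Since $Z-1=(Y-f)f-g(1-f)$, we have $\|Z-1\|^2\le7\tau^2/3<1$. Hence $U=Z|Z|^{-1}$
is unitary and $\|U-1\|\le2\|Z-1\|\le4\tau$. The operator
$Z^*Z=Y^*Y+(1-f)(1-g)(1-f)$ commutes with each $f_a$. Therefore
$Uf_a=Q_af_a|Z|^{-1}$, which gives $U^*Q_aU\ge f_a$.

Continuity is clear from the formulae. If $f\to0$ strongly, then so do $Y$, $Y^*$
and $g$. Thus $Z$ and $Z^*$ tend strongly to $1$, and so does $U$. \eop

\noindent\emph{Remark}: Suppose $\dist_\infty(P,P')\le t\le\frac14$. For
independent random signs $s_a$, the operator $\sum_a(1-P^j_a)P'^j_a$ is the
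expectation of
$\big(\sum_as_a(P'^j_a-P^j_a)\big)\big(\sum_bs_bP'^j_b\big)$, so its norm is at
most $2t$. Lemma \ref{align} gives unitaries with
\begin{equation}\label{conj}
P'^j_a=U_j^*P^j_aU_j,\qquad\|U_j-1\|\le8t .
\end{equation}

We shall also use rotations. If $y$ is a partial isometry with $y^*y=e$ and
$ey=0$, and $\theta\ge0$, then
\begin{equation}\label{rot}
R=\exp\theta(y-y^*)\quad\mbox{satisfies}\quad
Re=\cos\theta\,e+\sin\theta\,y,\qquad\|R-1\|\le\theta .
\end{equation}

\section{The finite rank case}

Let $q$ be a probability vector on $\Omega$, let $\ks$ be a Hilbert space and put
$L=L^2(\Omega,q;\ks)$. Let $L_j$ be the subspace of functions of the first $j$
coordinates, and let $\chi^j_a$ be multiplication by the indicator function of
$\{\alpha_j=a\}$. In the next proposition every time is corrected directly from
one operator $W$, so that errors do not accumulate with $n$.

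\begin{prop}\label{transplant}
Let $W:L\to\hs$ be bounded and satisfy $\|Wx\|\ge c\|x\|$, where $c>0$. Suppose
that, for each $j$,
\begin{itemize}
\item[(i)] the spaces $W\chi^j_aL_j$ $(a\in A_j)$ are mutually orthogonal;
\item[(ii)] there is $B_j:L_j\to\hs$ with $P^j_aB_j=B_j\chi^j_a$ and
$\|W|_{L_j}-B_j\|\le\sigma\le c/4$.
\end{itemize}
Then Lemma \ref{align} applies to $(P^j_a)$ and the projections $f_a$ onto the
spaces in (i), and gives unitaries with $\|U_j-1\|\le8\sigma/c$. The set
$P^\circ=(U_j^*P^j_aU_j)$ satisfies $C^\circ_Ew_\Omega=w_E$, where
$w_Ez=W(1_Ez)$ for $z\in\ks$.
\end{prop}
\pf Put $K=W|_{L_j}-B_j$. For $x\in L_j$ we have $f_aWx=W\chi^j_ax$, and hence
\[ \sum_a(1-P^j_a)f_aWx=\sum_a(1-P^j_a)K\chi^j_ax=Kx-\sum_aP^j_aK\chi^j_ax . \]
The terms of the last sum are orthogonal, and so are the vectors $\chi^j_ax$.
Thus the whole expression has norm at most $2\sigma\|x\|$, and
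$\tau\le2\sigma/c$. The last assertion follows from Lemma \ref{branch}. \eop

\begin{theo}\label{pure}
Let $\rho$ be pure and let $\ep=\ep(P)\le\frac14$. There are unitaries with
$\|V_j-1\|\le5\ep$ such that $P'=(V_j^*P^j_aV_j)$ is consistent and has the same
probabilities as $P$. Both distances from $P$ to $P'$ are at most $5\ep$.
\end{theo}
\pf Let $\psi$ be the state vector. Take $\ks=\mathbb{C}$ and $q=p$, and define
$B:L\to\hs$ by $B1_\alpha=C_\alpha\psi$. Then $\|B^*B-1\|\le\ep$. L\"owdin's
orthogonalization \cite{Low} is the isometry $W=B|B|^{-1}$, and
\[ \|W-B\|\le\sigma:=1-\sqrt{1-\ep}\le0.54\,\ep . \]
Proposition \ref{transplant} applies with $c=1$ and $B_j=B|_{L_j}$. The unit
vectors $\psi=B1$ and $W1$ have a positive inner product, so a plane rotation $R$
with $\|R-1\|\le\sigma$ takes $\psi$ to $W1$. Put $V_j=U_jR$. Then
$\|V_j-1\|\le9\sigma$ and $C'_E\psi=R^*W1_E$. Hence $D'=\Delta_p$ and
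$\dist_\rho(P,P')\le2\sigma$. \eop

\begin{prop}\label{finite}
Fix a shape and a state of finite rank. If $\iota(P_m)\to0$, then the norm
distance from $P_m$ to the consistent sets tends to zero.
\end{prop}
\pf It suffices to prove this along some subsequence of any such sequence. Let
$x_1,\dots,x_r$ be an orthonormal basis of the range of $\rho$. We may assume that
the Gram matrices of the vectors $C_{m,\alpha}x_i$ converge. The limit is the Gram
matrix of vectors $y_{\alpha,i}$ which span a finite dimensional Hilbert space
$N$. The vectors $y_{\Omega,i}$ are orthonormal. Extend them to a basis of $N$ by
some of the $y_{\alpha,i}$, and apply the Gram--Schmidt process both to this basis
and to the corresponding vectors of $\hs$. For large $m$ this gives isometries
$W_m:N\to\hs$ with
\[ W_my_{\Omega,i}=x_i,\qquad\|W_my_{\alpha,i}-C_{m,\alpha}x_i\|\to0 . \]
Let $N^j_a$ be the span of the $y_{[\beta],i}$ with $\beta\in\Omega_j$ and
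$\beta_j=a$. For fixed $j$ these spaces are orthogonal, and
$(1-P^j_{m,a})W_m\to0$ on $N^j_a$. Lemma \ref{align} gives sets $P'_m$ with
$\dist_\infty(P_m,P'_m)\to0$ such that the range of $P'^j_{m,a}$ contains
$W_mN^j_a$. By Lemma \ref{branch}, $C'_{m,\alpha}x_i=W_my_{\alpha,i}$. So the
decoherence matrix of $P'_m$ equals $\lim_kD_k$, which is diagonal. \eop

\section{The Dowker--Kent conjecture for the state distance}

The case of a mixed state does not follow from Theorem \ref{pure} by
purification, since the new projections would act on the purifying space. Instead
we move a small part of the state into an unoccupied subspace, and arrange that
it produces there the opposite interference.

If $\hs$ is infinite dimensional, put $\eta=0$. Otherwise let $\eta$ be the sum of
the eigenvalues of $\rho$ other than the largest $\lfloor\dim\hs/2M\rfloor$.

\begin{theo}\label{state}
For every state $\rho$ and every set of histories $P$ there is a consistent set
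$P'$ of the same shape, on the same Hilbert space, with
\[ \dist_\rho(P,P')\le20\sqrt{\iota(P)+M\eta}. \]
There is also a weakly consistent set within $20\sqrt{\iota_w(P)+M\eta}$ of $P$.
\end{theo}

Together with (\ref{necessary}), this shows that in infinite dimensions a set is
near a weakly consistent set if, and only if, all its sum rules nearly hold.

The bound is independent of $M$ because of Grothendieck's inequality \cite{Pis}.
This states that, for a real matrix $(a_{ik})$ and unit vectors $u_i,v_k$ in a
real Hilbert space,
\[ \Big|\sum a_{ik}\langle u_i,v_k\rangle\Big|\le
K_G\max_{s_i,t_k=\pm1}\Big|\sum a_{ik}s_it_k\Big|,\qquad K_G<1.783 . \]
We need the following form of the associated factorization theorem. A similar
domination underlies Niemi's orthogonal dilation of vector measures \cite{Nie}.

\begin{lem}\label{groth}
Let $X$ be a Hermitian matrix with zero diagonal such that $|X(E,F)|\le\iota$
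whenever $E\cap F=\emptyset$. Then $|X(E,E)|\le4\iota$ for all $E$, and
$X\le\Delta_\mu$ for some $\mu\ge0$ with $\sum\mu_\alpha\le58\iota$.
\end{lem}
\pf Let $S$ be a uniformly random subset of $\Omega$. Then
$X(E,E)=4\,\mathbb{E}\,X(E\cap S,E\setminus S)$, which proves the first claim. By
semidefinite duality, both problems being strictly feasible,
\[ \min\Big\{\sum\mu_\alpha:\Delta_\mu\ge X\Big\}
=\max\{\tr(XY):Y\ge0,\ Y_{\alpha\alpha}=1\}. \]
Every feasible $\mu$ is non-negative. Every feasible $Y$ is the Gram matrix of
unit vectors $v_\alpha$, and
\[ \tr(XY)=4\,\mathbb{E}\,\re\sum_{\alpha\in S,\ \alpha'\notin S}
X_{\alpha\alpha'}\langle v_{\alpha'},v_\alpha\rangle . \]
Split $X$ into its real and imaginary parts and regard the complex Hilbert space
as a real one. We obtain two sums of the kind in Grothendieck's inequality. For
each of them the maximum over signs is at most $4\iota$. Hence
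$\tr(XY)\le32K_G\iota\le58\iota$. \eop

\noindent\textbf{Proof} of Theorem \ref{state}: For the first assertion put
$G^\natural=G$ and $\iota=\iota(P)$. For the second put $G^\natural=\re G$ and
$\iota=\iota_w(P)$. The operation $\natural$ preserves positivity, causality, the
trace and the numbers $G(E,E)$. We may assume that $\iota>0$.

Let $e$ be the projection onto $r$ orthonormal eigenvectors of $\rho$ with the
largest eigenvalues. In finite dimensions take $r=\lfloor\dim\hs/2M\rfloor$. In
infinite dimensions take any $r$ and, within this proof, put $\eta=\phi(1-e)$. We
shall obtain the bound $(1+\sqrt2)\sqrt s$, where $s=64(\iota+M\eta)$. This
suffices, since $8(1+\sqrt2)<20$ and, in infinite dimensions, $\eta\to0$ as
$r\to\infty$.

Write $D=D_0+D_1$, according to $\rho=e\rho+(1-e)\rho$. Both matrices are positive
and causal, and $\tr D_1=\eta$. Apply Lemma \ref{groth} to
$X=D^\natural-\Delta_p$ and define
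\[ \Lambda=\Delta_p+\Delta_\mu+(2\eta+\iota/M)1,\qquad\tr\Lambda=1+\delta . \]
Then $\iota+2M\eta\le\delta\le59\iota+2M\eta\le s$ and $D(E,E)\le1+\delta$. If
$\delta>1$, any set whose projections are all $0$ or $1$ is consistent and lies
within $1+\sqrt{1+\delta}\le(1+\sqrt2)\sqrt s$ of $P$. So assume $\delta\le1$,
whence $\eta\le\frac12$, and put $\theta=\arctan\sqrt\delta$.

\emph{Step 1: a continuous family of sets.} Let $\mathcal G$ be the set of causal
matrices $G$ with $\tr G=1$ and $G\ge\iota/(M\delta)$. It is compact and convex,
and contains $M^{-1}1$. Since $\dim\hs\ge2Mr$, there is an isometry
$J:\mathbb{C}^\Omega\otimes e\hs\to\hs$ whose range is orthogonal to every
$C_\alpha e\hs$. For $G\in\mathcal G$ and $x\in\hs$ put
\[ w_\alpha x=\cos\theta\,C_\alpha ex+\sin\theta\,J(G^{1/2}1_\alpha\otimes ex). \]
Then
\begin{equation}\label{gram}
w_E^*w_F=\cos^2\theta\,eC_E^*C_Fe+\sin^2\theta\,G(E,F)e .
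\end{equation}
Let $N^j_a$ be the span of the ranges of the $w_{[\beta]}$ with
$\beta\in\Omega_j$ and $\beta_j=a$. For fixed $j$ these spaces are mutually
orthogonal, by (\ref{gram}). As $G$ is positive definite, $N^j_a$ is the range of
an injective operator on a fixed finite dimensional space, and this operator
depends continuously on $G$. Hence so does the projection onto $N^j_a$. Let
$P^\circ$ consist of these projections, with the remainder of the identity added
at each time to one fixed outcome.

We have $w_\Omega=\cos\theta\,e+\sin\theta\,y$, where $y^*y=e$ and $ey=0$. Let $R$
be the rotation (\ref{rot}) and put $P(G)=R^*P^\circ R$. By Lemma \ref{branch},
$C_E(G)e=R^*w_E$. The decoherence matrix of $P(G)$ is therefore
\[ D(G)=\frac{D_0+\delta(1-\eta)G}{1+\delta}+D_1(G), \]
where $D_1(G)$ is the contribution of $(1-e)\rho$. The matrix $D_1(G)$ is
positive, causal and continuous in $G$, and has trace $\eta$.

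\emph{Step 2: exact cancellation.} Define
\[ \Psi(G)=\frac{\Lambda-D_0^\natural-(1+\delta)D_1(G)^\natural}{\delta(1-\eta)} . \]
This is causal and has trace one. Since $D_0^\natural\le\Delta_p+\Delta_\mu$ and
$(1+\delta)D_1(G)^\natural\le2\eta$, the numerator is at least $\iota/M$. Thus
$\Psi$ maps $\mathcal G$ continuously into itself. By Brouwer's theorem it has a
fixed point $G$. There $G=G^\natural$, and $D(G)^\natural=\Lambda/(1+\delta)$ is
diagonal. Put $P'=P(G)$.

\emph{Step 3: the distance.} The fixed point equation gives
\[ \delta(1-\eta)G(E,E)\le(\Lambda-\Delta_p-X+D_1)(E,E)
\le\delta+4\iota+M\eta\le s . \]
Consequently
\[ \|w_E-C_Ee\|_\rho^2=(1-\cos\theta)^2D_0(E,E)+\sin^2\theta\,(1-\eta)G(E,E)
\le\delta^2/4+s\le5s/4 . \]
Next, $\|w_E\|_\rho=\|C'_Ee\|_\rho\le1$, so
$\|C'_Ee-w_E\|_\rho\le\theta\le\sqrt s$. Finally,
$\|(C'_E-C_E)(1-e)\|_\rho\le2\sqrt{M\eta}\le\sqrt s/4$. Adding these three bounds
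gives $\|C'_E-C_E\|_\rho\le(1+\sqrt2)\sqrt s$. \eop

\begin{co}\label{threshold}
Let $\hs$ be infinite dimensional, or let $\rho$ have rank at most $\dim\hs/2M$.
Every set of $M$ histories which satisfies the Dowker--Halliwell criterion with
$\nu\le t^2/(200M)$ is within state distance $t$ of a consistent set.
\end{co}
\pf Combine (\ref{defects}) with Theorem \ref{state}. \eop

\section{The Dowker--Kent conjecture for the operator norm}

\subsection{Non-existence of nearby consistent sets for states of infinite rank}

\begin{theo}\label{counter}
Let $\rho$ have infinite rank. There are sets $P_N$ of 96 three-time histories,
with probabilities bounded below independently of $N$, such that $\ep(P_N)\to0$
and every weakly consistent set has norm distance greater than $10^{-4}$ from
$P_N$.
\end{theo}
\pf Let $e_1,e_2,\dots$ be orthonormal eigenvectors of $\rho$ with eigenvalues
$\lambda_1\ge\lambda_2\ge\dots>0$. For $N\ge5$ put
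\[ x_1=\frac{e_1+e_3}{\sqrt2},\quad y_1=\frac{e_2+e_4}{\sqrt2},\quad
x_2=\frac{e_N+e_{N+1}}{\sqrt2},\quad y_2=\frac{e_N-e_{N+1}}{\sqrt2}. \]
At the first time use the projection $S_1$ onto the span of $e_1,e_2,e_N$, and
$S_0=1-S_1$. At the second time use the projections $T_1$ and $T_2$ onto the spans
of $x_1,x_2$ and of $y_1,y_2$, and $T_0=1-T_1-T_2$.

Let $e$ be the projection onto the span of $e_1,\dots,e_4,e_N,e_{N+1}$. At the
third time there are sixteen outcomes $b=(i,k,\zeta)$, where $i,k\in\{1,2\}$ and
$\zeta^4=1$. The operators
\[ F_b=\tfrac1{16}e+\tfrac1{32}\big(\zeta|x_i\rangle\langle y_k|
+\bar\zeta|y_k\rangle\langle x_i|\big) \]
satisfy $F_b\ge e/32$ and $\sum F_b=e$. By Naimark's theorem there are mutually
orthogonal projections $Q_b$ on $\hs$ with sum $1$ and $eQ_be=F_b$. This defines
$P_N$.

The projection $e$ commutes with $\rho$ and with all $S_u$ and $T_a$. For each
$u$ and $a$, one of $e_1,\dots,e_4$ lies in the range of $S_u$ and has an image of
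squared norm $\frac12$ under $T_a$. So every probability is at least
$\lambda_4/64$. Since $S_u$ commutes with $\rho$, the only possible off-diagonal
entries of $D$ are $\tr(F_bT_aS_u\rho T_{a'})$ with $a\ne a'$. These vanish if $a$
or $a'$ is $0$, because $T_0$ commutes with $F_b$. Also $T_1S_u\rho T_2$ equals
$|x_2\rangle\langle y_2|$ multiplied by $\lambda_N/2$ or $-\lambda_{N+1}/2$. Hence
$\ep(P_N)\to0$.

Suppose that $(S',T',Q')$ is weakly consistent and within norm distance
$t=10^{-4}$ of $P_N$. By (\ref{conj}), $T'_a=U^*T_aU$ with $\|U-1\|\le8t$. Put
\[ X=UT'_1S'_1\rho S'_1T'_2U^*=T_1XT_2 . \]
Weak consistency gives $\re\tr(UQ'_bU^*X)=0$, and $\|UQ'_bU^*-Q_b\|\le9t$. So
\[ \tfrac1{32}\big|\re(\bar\zeta\langle x_i,Xy_k\rangle)\big|
=|\re\tr(Q_bX)|\le9t\|X\|_1 , \]
where $\|\cdot\|_1$ is the trace norm. Summing over the real and imaginary parts
of the four entries of $X$ gives $\|X\|_1\le2304\,t\|X\|_1$. Hence $X=0$.

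Thus the ranges of $S'_1T'_1$ and $S'_1T'_2$ are orthogonal for the form
$\langle\cdot,\rho\,\cdot\rangle$. Both are two dimensional, since $S_1T_1$ and
$S_1T_2$ each have two singular values equal to $2^{-1/2}$. Both lie in the three
dimensional range of $S'_1$. They therefore share a unit vector $v$, and
$\langle v,\rho v\rangle=0$. It follows that $S_1v=0$, whereas $S'_1v=v$. This
contradicts $\|S_1-S'_1\|<1$. \eop

\noindent\emph{Remark}: All probabilities of $P_N$ are positive, so $\ep(\cdot)$
is norm continuous at $P_N$. The counterexamples therefore fill open sets, and
they cannot be excluded by a requirement of genericity in the norm topology.

\begin{co}
A state $\rho$ has finite rank if, and only if, for every shape and every $t>0$
there is $\ep>0$ such that each set of that shape with $\ep(P)\le\ep$ is within
norm distance $t$ of a consistent set.
\end{co}
\pf Use (\ref{defects}), Proposition \ref{finite} and Theorem \ref{counter}. \eop

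\subsection{Existence of nearby consistent sets in the absence of compact
operators}

The counterexample depends on projections of finite rank. We now show that there
is no such obstruction when compact operators are absent. Let $\mathcal A$ be the
$C^*$-algebra generated by the $P^j_a$. We consider two cases:
\begin{itemize}
\item[(a)] $\mathcal A$ contains no non-zero compact operator, and
$\mathcal M=\mathcal B(\hs)$;
\item[(b)] $\mathcal A$ is contained in a type III factor $\mathcal M$ on $\hs$.
\end{itemize}

\begin{theo}\label{norm}
Assume (a) or (b). Let $\rho$ be any state such that $\phi(P^j_a)>0$ for all $j$
and $a$, and let $\ep=\ep(P)\le1/64$. Then there are unitaries $V_j\in\mathcal M$
with
\[ \|V_j-1\|\le7\ep^{1/3} \]
such that $P'=(V_j^*P^j_aV_j)$ is consistent. Both distances from $P$ to $P'$ are
at most $7\ep^{1/3}$. The probabilities of $P'$ can be taken arbitrarily close to
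those of $P$, and equal to them if every $p_\alpha$ is positive.
\end{theo}

We can no longer choose new projections freely on an unoccupied subspace. The
following lemma supplies instead an almost unoccupied subspace on which the given
projections behave as they do on a purification of $\rho$. There we can use the
method of Section III.

\begin{lem}\label{copies}
Assume (a) or (b), and let $\ell$ range over a finite set. There are isometries
$s_{\ell,m}\in\mathcal M$ such that, as $m\to\infty$, $s_{\ell,m}^*\to0$ strongly
and
\[ \|s_{\ell,m}^*\,x\,s_{\ell',m}-\delta_{\ell\ell'}\phi(x)1\|\to0
\qquad(x\in\mathcal A). \]
\end{lem}
\pf We first find, for a finite set $\mathcal F\subset\mathcal A$ and $\gamma>0$,
an isometry $s\in\mathcal M$ with $\|s^*xs-\phi(x)1\|\le\gamma$ for
$x\in\mathcal F$.

In case (a) we use Glimm's lemma \cite[Lemma 1.4.11]{BO}. For any state $\phi$ of
a separable $C^*$-algebra on $\hs$ with no non-zero compact operators, it gives an
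orthonormal sequence with $\langle z_i,xz_i\rangle\to\phi(x)$ for all $x$ in the
algebra. As $z_i\to0$ weakly, we can pass to a subsequence such that
$|\langle z_i,xz_k\rangle-\delta_{ik}\phi(x)|\le\gamma2^{-i-k}$ for
$x\in\mathcal F$. Let $s$ map an orthonormal basis of $\hs$ onto this sequence.

In case (b), $\mathcal M$ is a unital purely infinite simple $C^*$-algebra. For
any state $\phi$ of such an algebra there is a non-zero projection $g$ with
$\|gxg-\phi(x)g\|<\gamma$ for $x\in\mathcal F$ \cite[Lemma 1.4]{KP}. Since
$\mathcal M$ is a type III factor on a separable space, $g=ss^*$ for an isometry
$s\in\mathcal M$.

As $\mathcal A$ is separable, we obtain isometries $s_m$ with
$s_m^*xs_m\to\phi(x)1$ for all $x\in\mathcal A$. Choose isometries
$v_{\ell,k}\in\mathcal M$ with mutually orthogonal ranges. For fixed $m$,
$v_{\ell,k}^*s_m^*\to0$ strongly as $k\to\infty$. So
$s_{\ell,m}=s_mv_{\ell,k(m)}$ has the required properties if $k(m)$ grows fast
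enough. \eop

\noindent\textbf{Proof} of Theorem \ref{norm}: We may assume that $\ep>0$. Put
$\kappa=\ep^{1/3}\le\frac14$ and $\theta=\arcsin\kappa\le1.02\kappa$.

\emph{Step 1: strictly positive weights.} This step deals with histories of
probability zero. For $\beta\in\Omega_j$ put
$p_\beta=\|C_\beta\|_\rho^2=\sum_{\alpha\in[\beta]}p_\alpha$. The projection
$P^j_a$ is the sum of the $C_\beta$ with $\beta\in\Omega_j$ and $\beta_j=a$. So we
can choose one such $\beta$, denoted by $\gamma(j,a)$, with $p_\beta>0$.

Let $0<t<1$ and $\omega>0$. To each partial history $\beta$ we attach a partial
history $\bar\beta$, a label $\ell(\beta)$ and a weight $\omega(\beta)$. For the
empty history these are $\emptyset$, $\emptyset$ and $\omega$. For
$\beta\in\Omega_{j-1}$ and $a\in A_j$ put
\[ \big(\overline{\beta a},\,\ell(\beta a),\,\omega(\beta a)\big)=
\begin{cases}
(\bar\beta a,\ \ell(\beta),\ \omega(\beta))&\mbox{if }p_{\bar\beta a}>0,\\
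(\gamma(j,a),\ \beta a,\ t\,\omega(\beta))&\mbox{if }p_{\bar\beta a}=0 .
\end{cases} \]
Then $\bar\beta$ has the same length and the same last entry as $\beta$, and
$p_{\bar\beta}>0$. Put $q_\alpha=\omega(\alpha)^2p_{\bar\alpha}>0$, and fix
$\omega$ by the condition $\sum q_\alpha=1$.

If $p_\alpha>0$ then $q_\alpha=\omega^2p_\alpha$, and otherwise
$q_\alpha\le\omega^2t^2$. Hence $\omega\to1$ and $q\to p$ as $t\to0$, and $q=p$ if
all $p_\alpha$ are positive. Let $p_*$ be the least non-zero $p_\alpha$. Summing
over the continuations of $\beta$ which keep its label gives
\begin{equation}\label{mass}
q_{[\beta]}\ge\omega(\beta)^2p_{\bar\beta}\ge\omega(\beta)^2p_* .
\end{equation}
We fix any $t$ so small that $\omega^2>1-\kappa^2$ and
$nM^{3/2}p_*^{-1/2}t\le\kappa/100$.

\emph{Step 2: approximate branches.} Apply Lemma \ref{copies} to the set of
labels. We usually suppress $m$, and $o(1)$ refers to $m\to\infty$. Take $\ks=\hs$
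in the notation of Section III, and define
\[ b(\beta)=\omega(\beta)C_{\bar\beta}\,s_{\ell(\beta),m},\qquad
B_j(1_{[\beta]}z)=b(\beta)z\quad(\beta\in\Omega_j),\qquad B=B_n . \]
Then $P^j_aB_j=B_j\chi^j_a$, and $B^*\to0$ strongly. Moreover, in norm,
\[ b(\alpha)^*b(\alpha')\to\delta_{\ell(\alpha)\ell(\alpha')}\,
\omega(\alpha)\omega(\alpha')D_{\bar\alpha\bar\alpha'}1 . \]
Histories with the same label have the same weight. On them the map
$\alpha\mapsto\bar\alpha$ is injective, because $\alpha$ begins with its label and
agrees with $\bar\alpha$ afterwards. The limit is thus a direct sum of multiples
of principal submatrices of $D$, and its diagonal is $q$. Hence
\[ \|B^*B-1\|\le\ep+o(1). \]
If $p_{\bar\beta a}=0$, then $\|C_{\bar\beta a}s_{\ell,m}\|\to0$. So, for
$\beta\in\Omega_{j-1}$,
\[ \Big\|b(\beta)-\sum_ab(\beta a)\Big\|\le|A_j|\,t\,\omega(\beta)+o(1). \]
Weights do not increase along a history. Iteration therefore gives
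$\|b(\beta)-\sum_{\alpha\in[\beta]}b(\alpha)\|\le nMt\,\omega(\beta)+o(1)$. By
(\ref{mass}) and the Cauchy--Schwarz inequality,
\[ \|B|_{L_j}-B_j\|\le nM^{3/2}p_*^{-1/2}t+o(1)\le\kappa/100+o(1). \]

\emph{Step 3: a continuous family of sets.} Let $\mathcal G$ be the compact convex
set of causal matrices $G$ with
\[ \tr G=1,\qquad(1-\kappa)\Delta_q\le G\le(1+\kappa)\Delta_q . \]
Define $\widehat G$ on $L$ by
$\langle1_\alpha z,\widehat G\,1_{\alpha'}z'\rangle
=G_{\alpha\alpha'}\langle z,z'\rangle$, so that $\|\widehat G-1\|\le\kappa$. For
large $m$ put
\[ W=B|B|^{-1}\widehat G^{1/2},\qquad w_Ez=W(1_Ez). \]
Then $W^*W=\widehat G$, so $w_E^*w_F=G(E,F)1$. Since $\ep\le\kappa/16$,
\[ \|W-B\|=\big\|\widehat G^{1/2}-|B|\big\|\le0.54(\kappa+\ep)+o(1)
\le0.58\kappa+o(1). \]
Thus, for large $m$ and all $G\in\mathcal G$, Proposition \ref{transplant} applies
with $c=\sqrt3/2$ and $\sigma=0.6\kappa$. It gives unitaries with
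$\|U_j-1\|\le5.6\kappa$ and a set $P^\circ$ with $C^\circ_Ew=w_E$, where
$w=w_\Omega$.

The operator $w$ is an isometry, because $G(\Omega,\Omega)=1$. Let $R$ be the
rotation (\ref{rot}) for $e=1-ww^*$ and $y=we$. Put
\[ V_j=U_jR,\qquad P(G)=R^*P^\circ R=(V_j^*P^j_aV_j). \]
Then $\|V_j-1\|\le7\kappa$. The operators $B$ and $W$ are rows with entries in
$\mathcal M$. If $\pi$ is the projection onto $\chi^j_aL_j$, then
$f_a=W\pi(\pi\widehat G\pi)^{-1}\pi W^*$, and $\pi$ and $\widehat G$ are scalar
matrices. Hence $V_j$ belongs to $\mathcal M$ and, for fixed $m$, depends norm
continuously on $G$.

\emph{Step 4: the new decoherence matrix.} Let $G\in\mathcal G$ depend on $m$ in
an arbitrary way. Since $B^*\to0$ strongly, so do $W^*$, the $w_E^*$ and the
$f_a$. By Lemma \ref{align}, $U_j\to1$ strongly, and hence $C^\circ_E\to C_E$
strongly. The operator $R-\cos\theta-\sin\theta\,w$ vanishes on the range of $e$,
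and $\|1-e\|_\rho\to0$. It follows that
\begin{equation}\label{asymp}
\|C^\circ_ER-\cos\theta\,C_E-\sin\theta\,w_E\|_\rho\to0 .
\end{equation}
Also $\phi(w_E^*C_F)\to0$. The decoherence matrix of $P(G)$ is therefore
\[ D(G)=(1-\kappa^2)D+\kappa^2G+o(1). \]
As the dependence of $G$ on $m$ was arbitrary, both limits are uniform on
$\mathcal G$.

\emph{Step 5: exact cancellation.} Put $p'=(1-\kappa^2)p+\kappa^2q$ and
\[ \Psi(G)=G+\kappa^{-2}\big(\Delta_{p'}-D(G)\big)
=\Delta_q-\kappa^{-2}(1-\kappa^2)(D-\Delta_p)+o(1). \]
The first expression shows that $\Psi(G)$ is causal, has trace one and is
continuous in $G$. We have
$\pm(D-\Delta_p)\le\kappa^3\Delta_p\le\kappa^3\omega^{-2}\Delta_q$ and
$(1-\kappa^2)\omega^{-2}<1$. Since $q$ is strictly positive, the second expression
shows that $\Psi(\mathcal G)\subset\mathcal G$ for large $m$. By Brouwer's theorem
$\Psi$ has a fixed point, and there $D(G)=\Delta_{p'}$.

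So $P'=P(G)$ is consistent, and its probabilities are as stated. Finally
$\|C'_E\|_\rho\le1$, and (\ref{asymp}) gives
\[ \|C'_E-C_E\|_\rho\le\theta+(1-\cos\theta)\sqrt{1+\ep}
+\kappa\sqrt{1+\kappa}+o(1), \]
which is at most $3\kappa$ for large $m$. \eop

\section{Sharpness of the estimates}

\subsection{Lower bounds}

The first example shows that the order $1/M$ in Corollary \ref{threshold} is
optimal. McElwaine \cite{McE} found the same scale for the violation of the sum
rules.

\begin{prop}
For every $M$ divisible by $4$ there is a set of $M$ histories, with a pure state
on an infinite dimensional space, which satisfies the Dowker--Halliwell criterion
with $\nu=2/(M-2)$ and has both distances at least $1/24$ from every weakly
consistent set.
\end{prop}
\pf Let $M=2k$, let $e_1,\dots,e_k$ be orthonormal with span $N$, and put
$\psi=k^{-1/2}\sum e_a$. At the first time use projections with $P_ae_a=e_a$. At
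the second use $(1\pm Z)/2$, where $Z$ is a self-adjoint unitary which fixes
$\psi$ and maps $N\ominus\mathbb{C}\psi$ into $N^\perp$. Then
\[ D_{(a,\pm),(a',\pm)}=\frac{\delta_{aa'}}{2k}\pm\frac1{2k^2}, \]
so $\nu=1/(k-1)$. If $E$ and $F$ are two complementary halves of the histories
ending in $+$, then $D(E,F)=1/8$. For the state distance apply (\ref{necessary}).
For the norm distance note that $D(E,F)$ is the expectation of a product of three
single-time projections. \eop

\begin{prop}\label{sharpstate}
In Theorem \ref{state} the exponent $\frac12$ cannot be increased, and the term
$M\eta$ cannot be omitted.
\end{prop}
\pf Let $e_0,e_1,e_2$ be orthonormal, $x=(e_1+e_2)/\sqrt2$ and
$\psi=\sqrt{1-\delta}\,e_0+\sqrt\delta\,x$. Project first onto $e_1$, $e_2$ or
their complement, and then onto $x$ or its complement. Then $\iota=\delta/4$, and
two branches both equal $u=\sqrt\delta\,x/2$. Two vectors within $t$ of $u$ can
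have an inner product with real part zero only if $t^2\ge\|u\|^2/2$. So every
weakly consistent set has state distance at least $\sqrt{\iota/2}$.

For the second claim let $\hs=\mathbb{C}^2\otimes\mathbb{C}^k$, with normalized
trace $\tau$ and Pauli matrices on the first factor. Let
$\rho=(1+\delta\sigma_x)/2k$, where $0<\delta\le\frac12$. Use the spectral
projections of $\sigma_z$ and then those of $\sigma_x$. Then $\iota=\delta/4$. For
any set of this shape, the entry of $D$ for the histories $(-,+)$ and $(+,+)$ is
$\delta\,\tau(\sigma_xC_{-+}^*C_{++})$. For our set the trace equals $\frac14$.
Since $\tau(x^*x)\le2\|x\|_\rho^2$, it changes by at most $2\sqrt2$ times the
state distance. So every weakly consistent set has state distance at least $1/12$,
however small $\delta$ is. \eop

\begin{prop}
There is $c>0$ such that, for all small $\delta>0$, some set satisfies the
hypotheses of Theorem \ref{norm} with $\ep(P)\le4\delta$ and has norm distance at
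least $c\,\delta^{1/3}$ from every weakly consistent set.
\end{prop}
\pf Let $k\ge\delta^{-3}$ be a power of two, and let $H$ be a real symmetric
orthogonal $k\times k$ matrix with entries $\pm k^{-1/2}$. On
$\hs=\big((\mathbb{C}^k\otimes\mathbb{C}^2)\oplus\mathbb{C}^k\big)\otimes\ell^2$
put
\[ P_a=\big((|a\rangle\langle a|\otimes1)\oplus|a\rangle\langle a|\big)\otimes1,
\qquad Z=\big((1\otimes\sigma_z)\oplus H\big)\otimes1 . \]
Use the $P_a$ at the first time and $(1\pm Z)/2$ at the second. Condition (a)
holds. Fix a unit vector $z\in\ell^2$, and let $e$ be the projection onto
$(\mathbb{C}^k\otimes\mathbb{C}^2)\otimes z$. Let $\psi=k^{-1/2}\sum|a\rangle$ in
the second summand. Put $\rho=(1-\delta)\rho_0+\delta\rho_1$, where $\rho_0=e/2k$
and $\rho_1$ is the pure state $\psi\otimes z$. Every probability is at least
$(1-\delta)/2k$. The off-diagonal part of $D$ has two blocks, equal to
$\pm\delta/2k$ times the off-diagonal part of $H$. Hence $\ep(P)\le4\delta$.

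Consider the map $\Phi(x)=\sum_{a\ne a'}H_{aa'}P_axP_{a'}$. It commutes with left
and right multiplication by $e$, and has norm at most $k^{-1/2}$ on the
Hilbert--Schmidt operators. On the trace class it has norm at most $2$. Indeed,
with the terms $a=a'$ included it becomes $\sum_{a'}K_{a'}xP_{a'}$, where
$K_{a'}=\sum_aH_{aa'}P_a$ and $\sum K_{a'}^2=1$. This is a contraction by the
Cauchy--Schwarz inequality, and so is the sum of the added terms. Also
\[ \tr(Z\Phi(x))=\tr(\Phi(Z)x),\qquad
\Phi(Z)=\big(0\oplus(|\psi\rangle\langle\psi|-1/k)\big)\otimes1\ge-1/k . \]

Suppose a weakly consistent set lies at norm distance $t\le\frac14$. Conjugate it
by the unitary $U=U_1$ of (\ref{conj}), and put $\rho'_i=U\rho_iU^*$. We obtain a
self-adjoint unitary $Z'$ with $\|Z'-Z\|=O(t)$ and
\begin{equation}\label{witness}
(1-\delta)\tr(Z'\Phi(\rho'_0))+\delta\tr(Z'\Phi(\rho'_1))=0 .
\end{equation}
Here and below the implied constants are absolute. The second trace is at least
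$1-1/k-O(t)$. For the first, write
\[ \rho'_0=e\rho'_0+(1-e)\rho'_0e+y,\qquad y=(1-e)\rho'_0(1-e). \]
The images under $\Phi$ of the first two terms have rank at most $2k$ and
Hilbert--Schmidt norm at most $k^{-1/2}(2k)^{-1/2}$. So each has trace norm at
most $k^{-1/2}$. The operator $y$ is positive and $\tr y\le\|U-1\|^2$. Hence
$\tr(Z'\Phi(y))\ge-1/k-O(t^3)$. Now (\ref{witness}) gives
$\delta\le O(\delta t+t^3+\delta^{3/2})$, and the claim follows. \eop

\subsection{Discussion}

In infinite dimensions Theorem \ref{state} justifies the restriction to exactly
consistent sets. Any finite set whose sum rules hold to high accuracy can be
replaced by a set of homogeneous histories whose sum rules hold exactly, and no
coarse grained branch of the state changes appreciably. No genericity assumption
is required.

Whether the projections themselves can be kept nearly fixed depends on the
observables. Theorem \ref{counter} shows that counting parameters is unreliable
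here: it involves finitely many equations and infinitely many parameters, and yet
there is no nearby solution. Condition (a) of Theorem \ref{norm} holds whenever
the projections act trivially on some infinite dimensional tensor factor.
Condition (b) is the usual situation for observables localized in a bounded region
in quantum field theory. The exactly consistent set then belongs to the algebra of
the same region.

Several questions remain. We have treated only finite sets of histories.
Proposition \ref{sharpstate} excludes a uniform theorem for all states in finite
dimensions, but we have not classified the highly mixed states for which one
holds. The exponent $\frac13$ is optimal among bounds independent of $M$, and we
have not determined the best exponent for a fixed shape. Finally, the correcting
unitaries depend on the state and on the whole set, so the results give no rule
for selecting one consistent set in preference to another.

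\end{document}
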